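\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuity of superposition operators]{Continuity of superposition operators on vector valued Sobolev and Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Lipschitz functions $F$ on $\R^d$ for which $u\mapsto F\circ u$ is norm continuous on $W^{1,p}(\Omega;\R^d)$, and for arbitrary Lipschitz $F$ we determine the points of continuity. For $d=1$ continuity is automatic by theorems of Ancona and of Marcus and Mizel, while for $d\geq 2$ it is known to fail in general. Our condition is a differentiability property at almost every point of every $C^1$-curve. It is also equivalent to continuity on all symmetric Dirichlet spaces. As applications we show that all Lipschitz functions in $W^{2,q}(\R^d)$ act continuously exactly if $q>d-1$ or $q=d-1\leq 2$, and that all projections onto closed convex sets do so exactly if $d\leq 2$. For $d\geq 2$ the functions acting continuously form a complete coanalytic set, so that no Borel criterion exists.

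\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the superposition operators
\[T_Fu:=F\circ u\]
generated by Lipschitz functions $F:\R^d\to\R$ with $F(0)=0$. If $\Omega\subset\R^N$ is open and $1\leq p<\infty$, then $T_F$ maps $W^{1,p}(\Omega;\R^d)$ boundedly into $W^{1,p}(\Omega)$. Since the operator is nonlinear, its continuity is a separate question. The most familiar example is the positive part $u\mapsto u^+$, whose continuity is used whenever an approximating sequence is truncated.

For $d=1$ the answer is classical. Ancona \cite{An76} proved that contractions act continuously on Dirichlet spaces, see also \cite[Section I.3]{BH91}. Marcus and Mizel determined which functions act between first order Sobolev spaces \cite{MM79a} and showed that for $d=1$ all of them act continuously \cite{MM79b}. There are more recent continuity theorems for Sobolev spaces of higher order \cite{BM19} and for Orlicz-Sobolev spaces \cite{BC25}, again for functions of one variable.

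For $d\geq 2$ a nonconstant map $u$ may take all its values in a Lebesgue null set, and the gradient of $F$, being defined only almost everywhere, no longer describes $F\circ u$ in a direct way. As far as the chain rule is concerned, this difficulty has been resolved. Ambrosio and Dal Maso \cite{ADM90} proved that for almost every $x$ the function $F$ is differentiable at $u(x)$ along the range of $Du(x)$, and Leoni and Morini \cite{LM07} characterized the functions for which the classical formula is valid. The continuity problem has remained in a less complete state. Musina \cite{Mu91} showed in 1991 that $T_F$ can be discontinuous, and she gave sufficient conditions for continuity. Another counterexample is due to Haj{\l}asz \cite{Ha07}, who met the phenomenon when studying the density of Lipschitz maps among Sobolev maps into singular targets. To our knowledge no necessary and sufficient condition has been available for any $d\geq 2$.

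Here we provide such a condition. Differentiability at a point in a direction $e$ controls single increments of $F$. We ask instead for control of the sum of the absolute errors along every short polygonal chain whose steps are almost parallel to $e$, and we call this \emph{stable differentiability}. Our main result, Theorem \ref{T:main}, says that $T_F$ is continuous if and only if $F$ is stably differentiable in the tangent direction at almost every point of every regular $C^1$-curve. The same condition is equivalent to continuity on every symmetric Dirichlet space, local or not, over any $\sigma$-finite measure space. This is the exact form of Ancona's theorem in several variables. It covers, for instance, the Malliavin-Sobolev space $\mathbb{D}^{1,2}$ and energy forms on fractals. Theorem \ref{T:point} identifies the maps $u$ at which a given operator $T_F$ is continuous, in the spirit of the theorem of Almgren and Lieb on rearrangements \cite{AL89}.

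The criterion can be checked in concrete cases, and the outcome depends on the dimension. For Lipschitz functions with second derivatives in $L^q$ the critical exponent is $q=d-1$. At this exponent continuity always holds if $d=2$ or $d=3$, and it can fail if $d\geq 4$. Nearest point projections onto convex sets always act continuously in the plane, but not in space. One might hope for a criterion that does not refer to all curves. We show that no Borel condition on $F$ is equivalent to continuity, and that it is not enough to test at curves with H\"older continuous derivative.

The results for Sobolev spaces rest on a blow-up argument, as in \cite{FM92}, and on Lipschitz truncation \cite{AF84}. A general Dirichlet space has no lines to which functions could be restricted, and a different argument is needed. We use a scheme from Hinz's work on closability \cite{Hi16}, see also Mokobodzki \cite{Mo95}: the form is written in coordinates, uniform integrability of the energy is used to truncate a sequence to a uniformly small one, and closedness is then applied to uniformly convergent sequences. The additional step is Proposition \ref{P:transfer}, which shows that convergence in variation along each single curve in the coordinate space implies convergence in energy. Its proof combines Mazur's lemma with an infimum over paths, a device familiar from \cite{Ch99} and from the width functions in \cite{AM16}.

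Section \ref{S:main} contains the definitions and the statements. The Sobolev case is proved in Section \ref{S:points} and the case of Dirichlet forms in Section \ref{S:Dirichlet}. The two applications follow in Sections \ref{S:second} and \ref{S:convex}, and Section \ref{S:Borel} treats the complexity of the criterion.

\section{Definitions and main results}\label{S:main}

Throughout, $F:\R^d\to\R$ is a Lipschitz function with Lipschitz constant $L=\lip(F)$ and $F(0)=0$. The last normalization matters only on spaces of infinite measure. If $F$ is vector valued, all notions are understood componentwise. The set $\Omega\subset\R^N$ is nonempty and open, and $1\leq p<\infty$. By a \emph{regular curve} we mean a $C^1$-map $\gamma$ from a compact interval into $\R^d$ whose derivative vanishes nowhere.

Let $y\in\R^d$, let $e$ be a unit vector and $0<\delta<1$. A \emph{$\delta$-chain at $(y,e)$} is a finite sequence $y_0,\dots,y_n$ in the ball $B(y,\delta)$ which contains $y$ and whose steps $y_i-y_{i-1}$ are nonzero and form an angle of at most $\delta$ with $e$.

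\begin{definition}\label{D:chain}
The function $F$ is \emph{stably differentiable at $y$ in direction $e$} if there is a number $\alpha$ such that for any $\eps>0$ there exists $\delta>0$ with
\begin{equation}\label{E:chain}
\sum_{i=1}^n\big|F(y_i)-F(y_{i-1})-\alpha\langle y_i-y_{i-1},e\rangle\big|\leq\eps\,|y_n-y_0|
\end{equation}
for all $\delta$-chains at $(y,e)$. It is \emph{stable on curves} if for every regular curve $\gamma$ and almost every $t$ it is stably differentiable at $\gamma(t)$ in direction $\gamma'(t)/|\gamma'(t)|$.
\end{definition}

If the absolute value is moved outside the sum, then (\ref{E:chain}) just says that $\partial_eF(y)=\alpha$. Every Lipschitz function has this weaker property almost everywhere along every regular curve.

By a \emph{Dirichlet form} we mean a densely defined, closed, symmetric, nonnegative definite and Markovian form $(\E,\F)$ on the real space $L^2(X,\mu)$, where $\mu$ is a $\sigma$-finite measure, cf. \cite{BH91}. We write $\E(f):=\E(f,f)$ and endow $\F$ with the norm given by $\E_1(f):=\E(f)+\|f\|_2^2$. The following is our main result.

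\begin{theorem}\label{T:main}
For a Lipschitz function $F:\R^d\to\R$ with $F(0)=0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is stable on curves.
\item[(ii)] $T_F:W^{1,p}(\Omega;\R^d)\to W^{1,p}(\Omega)$ is continuous for some choice of $N$, $\Omega$ and $p$.
\item[(iii)] $T_F:W^{1,p}(\Omega;\R^d)\to W^{1,p}(\Omega)$ is continuous for all $N$, $\Omega$ and $p$.
\item[(iv)] $T_F:\F^d\to\F$ is continuous for every Dirichlet form $(\E,\F)$.
\end{enumerate}
\end{theorem}

To describe the individual points of continuity we replace directions by subspaces and chains by flat Lipschitz graphs. For a linear subspace $V$ let $B_r^V$ be the ball in $V$ with center $0$ and radius $r$. Mean values with respect to Lebesgue measure are denoted by $\fint$.

\begin{definition}\label{D:stable}
Let $V\neq\{0\}$ be a linear subspace of $\R^d$. The function $F$ is \emph{stably differentiable at $y$ along $V$} if there is a vector $a\in V$ such that for any $\eps>0$ there exists $\delta>0$ with
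\begin{equation}\label{E:stable}
\fint_{B_r^V}\big|\nabla_z\big(F(y+z+h(z))\big)-a\big|\,dz\leq\eps
\end{equation}
for all $0<r\leq\delta$ and all $h:V\to V^\perp$ with $h(0)=0$ and $\lip(h)\leq\delta$. We agree that $F$ is always stably differentiable along $\{0\}$.
\end{definition}

For $V=\R e$ this is equivalent to Definition \ref{D:chain}, see Lemma \ref{L:lines}. For $V=\R^d$ it means that $y$ is a Lebesgue point of $\nabla F$.

\begin{theorem}\label{T:point}
The operator $T_F:W^{1,p}(\Omega;\R^d)\to W^{1,p}(\Omega)$ is continuous at $u$ if and only if for almost every $x\in\Omega$ the function $F$ is stably differentiable at $u(x)$ along the range of $Du(x)$.
\end{theorem}

\begin{corollary}\label{C:rank}
If $\rank Du\in\{0,d\}$ almost everywhere, then $T_F$ is continuous at $u$ for every $F$.
\end{corollary}

For $d=1$ this assumption always holds. Thus every Lipschitz function of one variable is stable on curves, and Theorem \ref{T:main} contains the continuity theorems of \cite{An76, MM79b} for Lipschitz functions.

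We next state two applications.

\begin{theorem}\label{T:second}
Let $d\geq 2$ and $1\leq q<\infty$. If $q>d-1$ or $(d,q)\in\{(2,1),(3,2)\}$, then every Lipschitz function in $W^{2,q}_{loc}(\R^d)$ is stable on curves. In all other cases there is a compactly supported and everywhere differentiable Lipschitz function in $W^{2,q}(\R^d)$ that is not stable on curves.
\end{theorem}

In particular, the validity of the classical chain rule does not imply continuity.

\begin{theorem}\label{T:convex}
The nearest point projection onto a nonempty closed convex subset of $\R^2$ is stable on curves. For every $d\geq 3$ there is a closed convex subset of $\R^d$ with $C^{1,1}$-boundary whose nearest point projection is not stable on curves.
\end{theorem}

The last result limits the extent to which Theorem \ref{T:main} (i) can be simplified. Let $\mathcal{L}$ be the compact metrizable space of all $F$ with $\lip(F)\leq 1$ and $F(0)=0$, under locally uniform convergence.

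\begin{theorem}\label{T:Borel}
Let $d\geq 2$. The functions that are stable on curves form a complete coanalytic subset of $\mathcal{L}$, and therefore not a Borel set. For every $\sigma$-compact set $\mathcal{K}\subset W^{1,1}((0,1);\R^d)$ there is some $F\in\mathcal{L}$ such that $T_F$ is continuous at each point of $\mathcal{K}$, but not at each point of $W^{1,1}((0,1);\R^d)$.
\end{theorem}

\section{Points of continuity}\label{S:points}

In this section we establish Theorem \ref{T:point} and the equivalence of (i), (ii) and (iii) in Theorem \ref{T:main}. The letter $C$ denotes constants that may change from line to line. We begin by comparing the two definitions.

\begin{lemma}\label{L:lines}
The function $F$ is stably differentiable at $y$ in direction $e$ if and only if it is stably differentiable at $y$ along $\R e$.
\end{lemma}

\begin{proof}
Write $a=\alpha e$ and $f(t):=F(y+te+h(t))-\alpha t$. The left hand side of (\ref{E:stable}) is the total variation of $f$ on $[-r,r]$, divided by $2r$. A $\delta$-chain consists of points $y+t_ie+h(t_i)$ with $t_0<\dots<t_n$, where $h$ is piecewise affine, $h(0)=0$ and $\lip(h)\leq\tan\delta$. All $t_i$ lie in $[-r,r]$ for $r:=|y_n-y_0|\leq 2\delta$, and the sum in (\ref{E:chain}) is bounded by the variation of $f$ on this interval. Conversely, if $r\leq\delta/2$ and $\lip(h)\leq\delta/2$, then each partition of $[-r,r]$ containing $0$ yields a $\delta$-chain with $|y_n-y_0|\leq 4r$, and the variation of $f$ is the supremum of the corresponding sums.
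\end{proof}

\begin{remark}\label{R:calculus}
Stable differentiability at $y$ depends only on the values of $F$ near $y$. By (\ref{E:stable}) and the ordinary chain rule, it is preserved when a $C^1$-function is applied to finitely many Lipschitz functions. In particular, the functions that are stable on curves form a vector space, which contains all Lipschitz functions of class $C^1$.
\end{remark}

Next we pass from graphs to parametrized maps. Let $B_r$ be the ball in $\R^N$ with center $0$ and radius $r$. Given $y\in\R^d$ and $A\in\R^{d\times N}$, let $\mathcal{N}(y,A,r,\delta)$ be the set of all maps
\[v(x)=y+Ax+g(x),\ \ x\in B_r,\ \ \text{ with }\ \ |g(0)|\leq\delta r\ \text{ and }\ \lip(g)\leq\delta.\]
For $b\in\R^N$ put
\[\omega(y,A,b,\delta):=\sup\left\{\fint_{B_r}|\nabla(F\circ v)-b|\,dx:\ 0<r\leq\delta,\ v\in\mathcal{N}(y,A,r,\delta)\right\}.\]
This quantity is nondecreasing in $\delta$.

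\begin{lemma}\label{L:matrix}
The function $F$ is stably differentiable at $y$ along the range $V$ of $A$ if and only if $\lim_{\delta\to 0}\omega(y,A,b,\delta)=0$ for some $b\in\R^N$.
\end{lemma}

\begin{proof}
For $A=0$ both statements are true. Let $A\neq 0$. Constants may depend on $A$ and $L$.

Suppose the limit vanishes. Given $h$ as in Definition \ref{D:stable}, put $f(z):=F(y+z+h(z))$ and $v(x):=y+Ax+h(Ax)$. Then $v\in\mathcal{N}(y,A,r,C\delta)$ for all $r$, and $\nabla(F\circ v)(x)=A^T\nabla f(Ax)$ a.e. These gradients lie in the subspace $A^TV$, hence $b=A^Ta$ with some $a\in V$. As $A^T$ is injective on $V$, Fubini's theorem gives
\[\fint_{B_r^V}|\nabla f-a|\,dz\leq C\fint_{B_{Cr}}|\nabla(F\circ v)-b|\,dx\leq C\,\omega(y,A,b,C\delta),\ \ 0<r\leq\delta.\]

Now suppose $F$ is stably differentiable at $y$ along $V$. We first note that the requirement $h(0)=0$ in Definition \ref{D:stable} can be relaxed to $|h(0)|\leq\delta r$. Indeed, subtracting $h(0)(1-|z|/(\sqrt{\delta}r))^+$ restores it, increases $\lip(h)$ by at most $\sqrt{\delta}$, and changes the bounded integrand in (\ref{E:stable}) only on a set of relative measure at most $\sqrt{\delta}$.

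Let $0<r\leq\delta$ and $v=y+Ax+g\in\mathcal{N}(y,A,r,\delta)$, and extend $g$ to $\R^N$ with the same Lipschitz constant. Let $W:=\ker A$ and denote orthogonal projections by $\pi$. For small $\delta$ the map
\[\Phi(x):=(Ax+\pi_Vg(x),\pi_Wx)\]
is a small Lipschitz perturbation of a linear isomorphism, hence a bi-Lipschitz map of $\R^N$ onto $V\times W$ with constants independent of $v$. We have $\Phi(B_r)\subset B^V_{Cr}\times B^W_{Cr}$. The function $h:=\pi_{V^\perp}g\circ\Phi^{-1}$ is $C\delta$-Lipschitz and bounded by $C\delta r$ on this product. With $f(z,\zeta):=F(y+z+h(z,\zeta))$ we have $F\circ v=f\circ\Phi$ and $|\nabla_\zeta f|\leq C\delta$. Therefore
\[|\nabla(F\circ v)-A^Ta|\leq C\,|\nabla_zf-a|\circ\Phi+C\delta\ \ \text{ a.e.}\]
We average over $B_r$, change variables and apply the relaxed form of (\ref{E:stable}) to $h(\cdot,\zeta)$ for each fixed $\zeta$. This shows $\omega(y,A,A^Ta,\delta)\to 0$.
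\end{proof}

We will use three standard facts, together with the property that the gradients of two Sobolev functions agree a.e. on the set where the functions agree. Lebesgue measure is denoted by $|\cdot|$.
\begin{enumerate}
\item[(F1)] If $u_n\to u$ in $W^{1,p}(\Omega;\R^d)$, then $T_Fu_n\to T_Fu$ in $W^{1,p}(\Omega)$ if and only if the gradients converge locally in measure. This follows from $|\nabla(F\circ u_n)|\leq L|Du_n|$ and Vitali's convergence theorem.
\item[(F2)] For $u\in W^{1,p}(\Omega;\R^d)$, a ball $B\Subset\Omega$ and $\eta>0$ there is a map $w\in C^1(\R^N;\R^d)$ such that $E:=\{x\in B:u(x)=w(x),\ Du(x)=Dw(x)\}$ satisfies $|B\setminus E|<\eta$, see \cite[Section 6.6]{EG92}.
\item[(F3)] For $v\in W^{1,1}(\R^N;\R^d)$ and $\lambda>0$ there is a map $g$ with $\|g\|_\infty+\lip(g)\leq C\lambda$ and $|\{g\neq v\}|\leq C\lambda^{-1}\|v\|_{W^{1,1}}$, see \cite{AF84} and \cite[Section 6.6.3]{EG92}.
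\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:point}]
Assume the differentiability condition holds a.e., and let $u_n\to u$. Let $B$, $\eta$, $w$ and $E$ be as in (F2). Multiply $u_n-u$ by a fixed cut-off function that equals one on $B$, and apply (F3) with levels $\lambda_n$ tending to zero sufficiently slowly. We obtain maps $g_n$ with
\[\|g_n\|_\infty+\lip(g_n)\to 0\ \ \text{ and }\ \ |B\cap\{g_n\neq u_n-u\}|\to 0.\]
The functions $\theta_n:=|\nabla(F(w+g_n)-F(w))|$ are bounded in $L^\infty(B)$. Let $\theta$ be the weak$^\ast$ limit of a subsequence, and let $x\in E$ be a Lebesgue point of $\theta$ at which the condition holds. Given $\delta>0$, for every small $r$ and all $n\geq n(r)$ both $w(x+\cdot)$ and $(w+g_n)(x+\cdot)$ belong to $\mathcal{N}(w(x),Dw(x),r,\delta)$. With $b$ from Lemma \ref{L:matrix} it follows that
\[\fint_{B(x,r)}\theta\leq 2\,\omega(w(x),Dw(x),b,\delta).\]
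Letting $r\to 0$ and then $\delta\to 0$ gives $\theta(x)=0$. Consequently $\int_E\theta_n\to 0$. Almost everywhere on $E\cap\{g_n=u_n-u\}$ we have $\theta_n=|\nabla(T_Fu_n-T_Fu)|$. Since $\eta$ and $B$ were arbitrary, (F1) shows $T_Fu_n\to T_Fu$.

Conversely, assume the condition fails on a set of positive outer measure. We can choose $B$, $w$ and $E$ as in (F2) such that it fails on a subset of $E$ of positive outer measure. Let $b:=\nabla(F\circ w)$. By Lemma \ref{L:matrix} and countable subadditivity there are $\eps>0$ and a set $Z\subset E$ of outer measure $m>0$ such that each $x\in Z$ is a density point of $E$, is a Lebesgue point of $b$, and satisfies
\[\omega(w(x),Dw(x),b(x),\delta)>\eps\ \ \text{ for all $\delta>0$.}\]
Fix $0<\delta<1$. For each $x\in Z$ there are arbitrarily small radii $r$ and corresponding maps $v\in\mathcal{N}(w(x),Dw(x),r,\delta)$ with $\fint_{B_r}|\nabla(F\circ v)-b(x)|>\eps$. We choose $r\leq 1$ so small that $B(x,r)\Subset B$, that $w(x+\cdot)$ belongs to the same class as $v$, and that
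\[\fint_{B(x,r)}|b-b(x)|\leq\delta\ \ \text{ and }\ \ |B(x,r)\setminus E|\leq\delta|B_r|.\]
Let $0\leq\chi\leq 1$ equal one on $B(x,(1-\sqrt{\delta})r)$, vanish outside $B(x,r)$ and satisfy $\lip(\chi)\leq 1/(\sqrt{\delta}r)$. Then $g:=\chi\,(v(\cdot-x)-w)$ satisfies $|g|\leq 4\delta$ and $\lip(g)\leq 6\sqrt{\delta}$. On $E\cap\{\chi=1\}$ we have $u=w$ and $u+g=v(\cdot-x)$. The rest of $B(x,r)$ has relative measure at most $C\sqrt{\delta}$, and the gradients of $F\circ v$ and $F\circ w$ are bounded. Hence
\[\int_{B(x,r)}|\nabla(T_F(u+g)-T_Fu)|\geq(\eps-C\sqrt{\delta})|B_r|,\]
where $C$ depends only on $N$, $L$ and $\sup_B|Dw|$. By Vitali's covering lemma there are finitely many disjoint balls of this kind with total measure at least $5^{-N}m/2$. Let $g_\delta$ be the sum of the corresponding maps $g$. Then $g_\delta\to 0$ in $W^{1,p}$ as $\delta\to 0$, while
\[\liminf_{\delta\to 0}\int_B|\nabla(T_F(u+g_\delta)-T_Fu)|\geq 5^{-N}m\,\eps/2.\]
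Thus $T_F$ is discontinuous at $u$.
\end{proof}

Corollary \ref{C:rank} follows because, by (F2) and the implicit function theorem, the preimage under $u$ of the null set of non-Lebesgue points of $\nabla F$ meets $\{\rank Du=d\}$ in a null set.

\begin{proof}[Proof of Theorem \ref{T:main}, equivalence of (i), (ii) and (iii)]
Assume (ii) and let $\gamma$ be a regular curve. After an affine change of the parameter there is a map $u\in C_c^1(\Omega;\R^d)$ with $u(x)=\gamma(x_1)$ on a cube whose first side is the parameter interval. Theorem \ref{T:point}, Fubini's theorem and Lemma \ref{L:lines} yield (i).

Assume (i). Let $I$ be a bounded interval and $u\in W^{1,1}(I;\R^d)$. By (F2), almost all of $\{u'\neq 0\}$ is covered by countably many sets on which $u=\gamma$ and $u'=\gamma'$ for some regular curve $\gamma$. By Theorem \ref{T:point} and Lemma \ref{L:lines}, $T_F$ is therefore continuous on $W^{1,1}(I;\R^d)$. Now let $u_n\to u$ in $W^{1,p}(\Omega;\R^d)$ and let $Q\Subset\Omega$ be a coordinate cube. Any subsequence has a further subsequence with $\sum_n\|u_n-u\|_{W^{1,1}(Q)}<\infty$. This one converges in $W^{1,1}$ on almost every segment crossing $Q$ in the $i$-th coordinate direction, and then so does its image under $T_F$. By Fubini's theorem and bounded convergence, $\int_Q\min(1,|\partial_i(T_Fu_n-T_Fu)|)\to 0$. Now (F1) gives (iii), which in turn contains (ii).
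\end{proof}

\section{Continuity on curves implies continuity on Dirichlet spaces}\label{S:Dirichlet}

Let $(\E,\F)$ be a Dirichlet form on $L^2(X,\mu)$ and $(P_t)_{t>0}$ its symmetric sub-Markovian semigroup. The forms $\E^t(f):=t^{-1}(f-P_tf,f)$ satisfy $0\leq\E^t(f)\leq t^{-1}\|f\|_2^2$. As $t\downarrow 0$ they increase to $\E(f)$ if $f\in\F$ and to $+\infty$ otherwise. Since $\E$ is closed, a sequence that is bounded in $\F$ and converges in $L^2$ also converges weakly in $\F$.

We first write the form in coordinates. Let $U=(U_i)_{i\geq 1}$ be a sequence in $\F$ with $\sum_i\E_1(U_i)<\infty$, viewed as an element of $L^2(X,\mu;\ell^2)$. Let $K\subset\ell^2$ be a closed set with $0\in K$ and $U\in K$ a.e., and let $\lip_0(K)$ be the space of Lipschitz functions on $K$ that vanish at $0$. On $K\times K$ we consider the functions
\[[G](z,z'):=G(z)-G(z'),\qquad\rho_j(z,z'):=\Big(\sum_{i>j}(z_i-z_i')^2\Big)^{1/2},\qquad\rho:=\rho_0.\]
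Let $\mathcal{B}$ be the vector lattice of all functions $\Theta$ on $K\times K$ with $|\Theta|\leq C\rho^2$ for some $C$.

\begin{lemma}\label{L:coord}
We have $G(U)\in\F$ for all $G\in\lip_0(K)$. There is a positive linear functional $\Lambda$ on $\mathcal{B}$ such that for all $G,H\in\lip_0(K)$ and $j\geq 0$,
\begin{equation}\label{E:coord}
\Lambda([G][H])=\E(G(U),H(U))\ \ \text{ and }\ \ \Lambda(\rho_j^2)=\sum_{i>j}\E(U_i).
\end{equation}
\end{lemma}

\begin{proof}
If $A_1,\dots,A_m$ are disjoint sets of finite measure and $p_{il}:=(P_t\mathbf{1}_{A_i},\mathbf{1}_{A_l})$, then
\[t\,\E^t\Big(\sum_if_i\mathbf{1}_{A_i}\Big)=\sum_{i<l}p_{il}(f_i-f_l)^2+\sum_i\Big(\mu(A_i)-\sum_lp_{il}\Big)(f_i-0)^2,\]
and all coefficients are nonnegative. Choose $K$-valued simple functions $U^k$ such that $k\|U^k-U\|_2^2\to 0$. By the preceding formula there are finitely supported nonnegative measures $J_k$ on $K\times K$ with $\E^{1/k}(G(U^k))=\int[G]^2dJ_k$ for all $G\in\lip_0(K)$. Since
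\[\big|\E^{1/k}(G(U^k))^{1/2}-\E^{1/k}(G(U))^{1/2}\big|\leq\lip(G)\,k^{1/2}\|U^k-U\|_2,\]
the integrals $\int[G]^2dJ_k$ converge to $\lim_k\E^{1/k}(G(U))$. The same estimate for $\ell^2$-valued functions, together with monotone convergence, shows $\int\rho_j^2dJ_k\to\sum_{i>j}\E(U_i)$. In particular, the sequence $\int\Theta\,dJ_k$ is bounded for each $\Theta\in\mathcal{B}$, and $G(U)\in\F$. Define $\Lambda(\Theta)$ by applying a fixed Banach limit to this sequence. Then (\ref{E:coord}) follows by polarization.
\end{proof}

The next lemma is the form of uniform integrability needed for truncation. We write $\bar h(z,z'):=h(z)+h(z')$.

\begin{lemma}\label{L:UI}
If $h_k\in\lip_0(K)$, $0\leq h_k\leq 1$ and $\E_1(h_k(U))\to 0$, then $\Lambda(\bar h_k\rho^2)\to 0$.
\end{lemma}

\begin{proof}
Let $G\in\lip_0(K)$ be bounded. The identity $\bar h[G]^2=2[hG][G]-[h][G^2]$ gives
\[\Lambda(\bar h_k[G]^2)=2\E((h_kG)(U),G(U))-\E(h_k(U),G^2(U)).\]
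The functions $(h_kG)(U)$ tend to zero in $L^2$. They are bounded in $\F$, because $[h_kG]^2\leq 2[G]^2+2\|G\|_\infty^2[h_k]^2$. Hence $\Lambda(\bar h_k[G]^2)\to 0$.

Let $\tau_M$ denote truncation to $[-M,M]$. Applying this to $G(z)=\tau_M(z_i)$ for $i\leq j$ and using $\bar h_k\leq 2$, we obtain
\[\limsup_k\Lambda(\bar h_k\rho^2)\leq 4\sum_{i\leq j}\E(U_i-\tau_MU_i)+2\sum_{i>j}\E(U_i).\]
As $M\to\infty$ we have $\tau_MU_i\to U_i$ in $L^2$ with $\E_1(\tau_MU_i)\leq\E_1(U_i)$, so the convergence holds in $\F$. It remains to let $j\to\infty$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{P:transfer}
Assume in addition that $K$ is compact and convex. Let $G_n\in\lip_0(\ell^2)$ be functions with $\sup_n\lip(G_n)<\infty$, each depending on finitely many coordinates. If
\begin{equation}\label{E:curves}
\lim_n\int_0^1|(G_n\circ\gamma)'|\,dt=0
\end{equation}
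for every Lipschitz curve $\gamma:[0,1]\to K$, then $\lim_n\E(G_n(U))=0$.
\end{proposition}

\begin{proof}
We may assume $\lip(G_n)\leq 1$. Applying (\ref{E:curves}) to segments starting at $0$ we see that $G_n\to 0$ pointwise, and hence uniformly, on $K$.

\emph{Step 1: The local part.} Define
\[\Lambda_0(\Theta):=\lim_{s\to 0}\Lambda(\Theta\mathbf{1}_{\{\rho<s\}}),\ \ \Theta\in\mathcal{B}.\]
The limit exists by monotonicity if $\Theta\geq 0$ and by linearity in general. We have $0\leq\Lambda_0\leq\Lambda$, and $\Lambda_0(\Theta)=0$ if $\Theta=o(\rho^2)$ uniformly as $\rho\to 0$. If $|\Theta|\leq C\rho^2$, then for all $s>0$
\[|\Lambda(\Theta)-\Lambda_0(\Theta)|\leq s^{-2}\|\Theta\|_\infty\Lambda(\rho^2)+C\big(\Lambda(\rho^2\mathbf{1}_{\{\rho<s\}})-\Lambda_0(\rho^2)\big).\]
Consequently
\begin{equation}\label{E:jump}
\Lambda(\Theta_k)-\Lambda_0(\Theta_k)\to 0\ \ \text{ if $|\Theta_k|\leq C\rho^2$ for all $k$ and $\|\Theta_k\|_\infty\to 0$.}
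\end{equation}
It therefore suffices to prove $\Lambda_0([G_n]^2)\to 0$.

Let $\psi_k$ be functions on $K$ with bounded Lipschitz constants that tend to zero uniformly. Then $\psi_k(U)-\psi_k(0)$ is bounded in $\F$ and, being dominated by $C|U|$, tends to zero in $L^2$. Weak convergence in $\F$, together with (\ref{E:coord}) and (\ref{E:jump}), shows that
\begin{equation}\label{E:closable}
\Lambda_0([\psi_k][H])\to 0,\ \ H\in\lip_0(K).
\end{equation}

\emph{Step 2: Testing against a fixed function.} Let $H\in\lip_0(K)$ and let $\varphi_n\in C(K)$ satisfy $|\varphi_n|\leq 1$. We view $\varphi_n$ as a function of the first variable on $K\times K$ and claim that
\begin{equation}\label{E:claim}
\Lambda_0(\varphi_n[G_n][H])\to 0.
\end{equation}
If not, then after passing to a subsequence and changing signs all these numbers are at least $c>0$. Let $\mathcal{C}$ be the set of $1$-Lipschitz curves $[0,1]\to K$, which is compact in the uniform topology, and put
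\[I_n(\gamma):=\int_0^1\varphi_n(\gamma)\,(G_n\circ\gamma)'\,dt.\]
Each $I_n$ is continuous on $\mathcal{C}$, since along a convergent sequence of curves the first factor converges uniformly and the second weakly$^\ast$ in $L^\infty$. We have $|I_n|\leq 1$, and $I_n\to 0$ pointwise by (\ref{E:curves}). By dominated convergence $I_n\to 0$ weakly in $C(\mathcal{C})$. Given $0<\eps<1$, Mazur's lemma provides a finite convex combination $I=\sum_n\lambda_nI_n$ with $|I|\leq\eps$ on $\mathcal{C}$.

The line integral $I$ is defined for every polygonal path $\gamma$ in $K$. It is additive under concatenation, changes sign under reversal and is bounded in modulus by the length $\ell(\gamma)$. Cutting $\gamma$ into pieces of length at most one, we see that $|I(\gamma)|\leq\eps(1+\ell(\gamma))$. Hence the function
\[\psi_\eps(z):=\inf\left\{I(\gamma)+\eps\,\ell(\gamma):\ \text{$\gamma$ a polygonal path in $K$ ending at $z$}\right\},\]
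with constant paths admitted, satisfies $-\eps\leq\psi_\eps\leq 0$. Let $I(z',z)$ be the value of $I$ on the segment from $z'$ to $z$. Appending this segment or its reverse to a path yields
\[|\psi_\eps(z)-\psi_\eps(z')-I(z',z)|\leq\eps\,|z-z'|.\]
In particular, $\lip(\psi_\eps)\leq 2$. The finitely many $\varphi_n$ involved are uniformly continuous, so $I(z',z)=\sum_n\lambda_n\varphi_n(z)[G_n](z,z')+o(\rho)$. We multiply by $[H]$, apply $\Lambda_0$ and obtain
\[\Lambda_0([\psi_\eps][H])\geq c-\eps\lip(H)\Lambda(\rho^2).\]
For $\eps\to 0$ this contradicts (\ref{E:closable}), and (\ref{E:claim}) is proved.

\emph{Step 3: Conclusion.} Mollify $G_n$ in the finitely many variables on which it depends. By (\ref{E:closable}) we find in this way a smooth function $\tilde G_n$ with $\lip(\tilde G_n)\leq 1$ and $|\Lambda_0([G_n-\tilde G_n][G_n])|\leq 1/n$. We have
\[[\tilde G_n]=\sum_i\partial_i\tilde G_n(z)\,[z_i]+o(\rho),\]
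and the sum of the terms with $i>j$ has modulus at most $\rho_j$. Using $|[G_n]|\leq\rho$ and the Cauchy-Schwarz inequality for $\Lambda$,
\[\Lambda_0([G_n]^2)\leq\frac1n+\sum_{i\leq j}\Lambda_0\big(\partial_i\tilde G_n\,[G_n][z_i]\big)+\Lambda(\rho^2)^{1/2}\Lambda(\rho_j^2)^{1/2}.\]
For fixed $j$ the finite sum tends to zero by (\ref{E:claim}). The last term tends to zero as $j\to\infty$ by (\ref{E:coord}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, equivalence with (iv)]
The Dirichlet integral on $W^{1,2}(\Omega)$ shows that (iv) implies (ii). Assume (iii), let $u\in\F^d$ and let $v_n\to 0$ in $\F^d$. For vectors we let $\E_1$ denote the sum over the components. By Lemma \ref{L:coord} the operator $T_F$ maps $\F^d$ into $\F$, and clearly $F(u+v_n)\to F(u)$ in $L^2$. It suffices to prove convergence in energy along a subsequence, so we may assume $\E_1(v_n)\leq 8^{-n}$.

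We group the coordinates in $\ell^2$ as $z=(z^0,z^1,\dots)$ with $z^n\in\R^d$, let truncations act componentwise, and put
\[G_n(z):=F(z^0+z^n)-F(z^0),\qquad\Pi_Mz:=(\tau_Mz^0,\tau_{2^{-1}}z^1,\tau_{2^{-2}}z^2,\dots).\]
Let $\Lambda$ be the functional associated with $U:=(u,v_1,v_2,\dots)$ and $K=\ell^2$. The function $R_{n,M}:=G_n-G_n\circ\Pi_M$ is $6L$-Lipschitz and vanishes wherever
\[h_{n,M}(z):=\min\big(1,\ M^{-1}|z^0|+2^n|z^n|\big)\]
is less than one. Therefore $[R_{n,M}]^2\leq 36L^2\,\bar h_{n,M}\,\rho^2$. By (\ref{E:coord}) we have $\E_1(h_{n,M}(U))\leq 2M^{-2}\E_1(u)+2^{1-n}$, and Lemma \ref{L:UI} shows that
\begin{equation}\label{E:remainder}
\E(R_{n,M}(U))\to 0\ \ \text{ as }\ \min(n,M)\to\infty.
\end{equation}

Now fix $M$. The components of $\Pi_MU$ have summable $\E_1$-energies, and $\Pi_MU$ takes values in the compact convex set $K_M:=[-M,M]^d\times\prod_{n\geq 1}[-2^{-n},2^{-n}]^d$. If $\gamma=(\gamma^0,\gamma^1,\dots)$ is a Lipschitz curve in $K_M$, then $\sum_n|(\gamma^n)'|^2\leq\lip(\gamma)^2$ a.e., so that $\gamma^n\to 0$ in $W^{1,2}((0,1);\R^d)$. Thus (iii) implies (\ref{E:curves}), and Proposition \ref{P:transfer} gives $\lim_n\E(G_n(\Pi_MU))=0$. Since
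\[F(u+v_n)-F(u)=G_n(\Pi_MU)+R_{n,M}(U),\]
the assertion follows from (\ref{E:remainder}) by letting first $n$ and then $M$ tend to infinity.
\end{proof}

\section{Functions with integrable second derivatives}\label{S:second}

This section contains the proof of Theorem \ref{T:second}. Points of $\R^d$ are written as $(t,z)\in\R\times\R^{d-1}$. The positive part rests on a trace estimate. In the case $(d,q)=(3,2)$ the gradient has no trace on curves, and we first straighten the curve by a regularized change of variables, of the kind used by Ne\v{c}as and by Dahlberg, Kenig and Stein for Lipschitz domains.

\begin{lemma}\label{L:trace}
Let $q>d-1$ or $(d,q)\in\{(2,1),(3,2)\}$. If $G\in W^{2,q}(\R^d)$ is Lipschitz and supported in $B(0,3)$, and if $h:\R\to\R^{d-1}$ satisfies $h(0)=0$ and $\lip(h)\leq\delta\leq\frac14$, then
\[\int_{-1}^1\Big|\frac{d}{dt}G(t,h(t))\Big|\,dt\leq C\big(\|D^2G\|_q+\delta\lip(G)\big),\]
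where $C$ depends only on $d$ and $q$.
\end{lemma}

\begin{proof}
Total variation is lower semicontinuous under uniform convergence. After modifying $h$ outside $[-1,1]$ and mollifying, it is enough to consider $G\in C_c^\infty(B(0,4))$ and smooth $h$ with support in $[-3,3]$ and $|h'|\leq\delta$.

If $q>d-1$ or $d=2$, the Sobolev embedding in $\R^{d-1}$ gives $\sup_z|\partial_tG(t,z)|\leq C\|D^2G(t,\cdot)\|_q$. The claim follows by the chain rule and integration in $t$.

Let $(d,q)=(3,2)$. Choose an even smooth probability density $\eta$ supported in $[-1,1]$ and put
\[H(t,z):=\int h(t-|z|s)\,\eta(s)\,ds.\]
Then $H(t,0)=h(t)$ and $\lip(H)\leq 2\delta$. The Fourier transform of $H$ in $t$ is $\hat h(\tau)\beta(\tau z)$, where $\beta(z):=\hat\eta(|z|)$. Since $\hat\eta$ is even, entire and a Schwartz function on $\R$, the function $\beta$ is a Schwartz function on $\R^2$. Hence $H$ is smooth, and Plancherel's theorem and scaling in $z$ give
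\[\|D^2H\|_2^2\leq C\int\tau^2|\hat h(\tau)|^2d\tau\leq C\delta^2.\]
The map $\Psi(t,z):=(t,z+H(t,z))$ is a diffeomorphism of $\R^3$ with bi-Lipschitz constant at most $2$. Thus $\Gamma:=G\circ\Psi$ belongs to $C_c^\infty(\R^3)$ and $\|D^2\Gamma\|_2\leq C(\|D^2G\|_2+\delta\lip(G))$. Let $g(t):=\Gamma(t,0)=G(t,h(t))$. Up to a constant factor $\hat g(\tau)=\int\hat\Gamma(\tau,\zeta)\,d\zeta$. As $\int_{\R^2}(\tau^2+|\zeta|^2)^{-2}d\zeta=\pi\tau^{-2}$, the Cauchy-Schwarz inequality yields
\[\tau^2|\hat g(\tau)|^2\leq C\int_{\R^2}(\tau^2+|\zeta|^2)^2|\hat\Gamma(\tau,\zeta)|^2d\zeta.\]
Therefore $\|g'\|_2\leq C\|D^2\Gamma\|_2$, which proves the claim.
\end{proof}

The counterexamples are assembled from the following functions. To keep their gradients bounded we use the complex Riesz products of Salem and Zygmund, cf. \cite[Chapter V]{Zy59}.

\begin{lemma}\label{L:tube}
Let $1\leq q<d-1$ or $q=d-1>2$. There is a constant $C$ such that for every $0<\eps<1$ there exists $G\in C_c^\infty((-1,7)\times\{|z|<\eps\})$ with
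\[\lip(G)\leq C,\qquad\|D^2G\|_q\leq\eps\qquad\text{and}\qquad\fint_0^{2\pi}|\partial_tG(t,0)|\,dt\geq\frac14.\]
\end{lemma}

\begin{proof}
Given integers $J\geq 1$ and $\lambda>1/\eps$, put $\lambda_j:=4^j\lambda$ and
\[g_0:=1,\qquad g_j(t):=g_{j-1}(t)\big(1+iJ^{-1/2}\cos\lambda_jt\big),\ \ j=1,\dots,J.\]
Then $|g_j|\leq(1+1/J)^{J/2}<2$. The Fourier coefficients of $\im g_J$ at the $2J$ frequencies $\pm\lambda_j$ equal $\frac12J^{-1/2}$. So the mean of $(\im g_J)^2$ is at least $\frac12$, and that of $|\im g_J|$ is at least $\frac14$.

The difference $g_j-g_{j-1}$ is bounded by $2J^{-1/2}$, and its frequencies have modulus between $\frac23\lambda_j$ and $\frac43\lambda_j$. On such functions differentiation and integration are convolutions with rescaled Schwartz kernels. Hence its periodic primitive $p_j$ of mean zero satisfies
\[|p_j^{(k)}|\leq CJ^{-1/2}\lambda_j^{k-1},\ \ k=0,1,2.\]
Let $\chi\in C_c^\infty(-1,7)$ equal one on $[0,2\pi]$, and let $\beta:\R^{d-1}\to[0,1]$ be smooth, equal to one for $|z|\leq\frac12$ and to zero for $|z|\geq 1$. Define
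\[G(t,z):=\chi(t)\,\im\sum_{j=1}^Jp_j(t)\beta(\lambda_jz).\]
Then $\partial_tG(t,0)=\im g_J(t)$ on $[0,2\pi]$. Given $z$ with $\lambda_1|z|<1$, let $m\leq J$ be the largest index with $\lambda_m|z|<1$. For $j<m$ the factor $\beta(\lambda_j\cdot)$ equals one near $z$, and for $j>m$ it vanishes at $z$ with all its derivatives. Thus
\[\sum_jp_j'(t)\beta(\lambda_jz)=g_{m-1}(t)-1+\beta(\lambda_mz)\big(g_m(t)-g_{m-1}(t)\big)\]
is bounded, and we obtain $|\nabla G(t,z)|\leq C$ and $|D^2G(t,z)|\leq CJ^{-1/2}\lambda_m$. Consequently
\[\|D^2G\|_q^q\leq CJ^{-q/2}\sum_{m=1}^J\lambda_m^{q-d+1}.\]
If $q<d-1$, this is small for $J=1$ and large $\lambda$. If $q=d-1>2$, it equals $CJ^{1-q/2}$ and is small for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}]
Let $(d,q)$ be as in Lemma \ref{L:trace}, let $F\in W^{2,q}_{loc}(\R^d)$ be Lipschitz and let $\gamma$ be a regular curve. Outside a set of vanishing one-dimensional Hausdorff measure we have
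\begin{equation}\label{E:density}
\int_{B(y,r)}|D^2F|^q=o(r)\ \ \text{ as $r\to 0$,}
\end{equation}
see \cite[Section 2.4.3]{EG92}. Hence for almost every $t$, (\ref{E:density}) holds at $y=\gamma(t)$ and the derivative $\alpha$ of $F$ at $y$ in the tangent direction $e$ exists. We verify (\ref{E:stable}) at such a point, in coordinates in which $y=0$ and $e$ is the first unit vector.

Put $F_r(x):=F(rx)/r$. Since $q\geq d-1$, (\ref{E:density}) implies $D^2F_r\to 0$ in $L^q(B(0,3))$ as $r\to 0$. Let $\ell_r$ be the affine function for which $F_r-\ell_r$ and its gradient have mean zero on $B(0,3)$, and let $\chi\in C_c^\infty(B(0,3))$ equal one on $B(0,2)$. Then $G:=\chi(F_r-\ell_r)$ satisfies $\lip(G)\leq CL$ and, by Poincar\'e's inequality, $\|D^2G\|_q=o(1)$. For $h$ as in Lemma \ref{L:trace} the function $f(t):=F_r(t,h(t))$ therefore satisfies
\[\int_{-1}^1|f'-\partial_1\ell_r|\,dt\leq o(1)+CL\delta,\]
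with $o(1)$ independent of $h$. We also have $|f(1)-f(-1)-2\alpha|\leq o(1)+2L\delta$, so $\partial_1\ell_r$ may be replaced by $\alpha$ in this estimate. The conditions on $h$ are invariant under rescaling, and (\ref{E:stable}) follows.

In the remaining cases let $G_n$ be given by Lemma \ref{L:tube} with $\eps=8^{-n}$, choose $z_n\in\R^{d-1}$ with $|z_n|=2^{-n}$, and put $F(t,z):=\sum_{n\geq 1}G_n(t,z-z_n)$. The summands have disjoint supports, so $F$ is a compactly supported Lipschitz function in $W^{2,q}(\R^d)$. It is smooth for $z\neq 0$ and satisfies $|F(t,z)|\leq C|z|^3$, hence it is differentiable everywhere. On $(0,2\pi)$ the curves $u_n(t):=(t,z_n)$ converge in $W^{1,1}$ to $u(t):=(t,0)$. We have $F\circ u=0$, while $|(F\circ u_n)'|$ has mean at least $\frac14$. By Theorem \ref{T:main}, $F$ is not stable on curves.
\end{proof}

\section{A special case: Projections onto convex sets}\label{S:convex}

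Let $P$ be the nearest point projection onto a nonempty closed convex set $K\subset\R^d$. Recall that $P$ is $1$-Lipschitz. Outside $K$ the function $\dist(\cdot,K)$ is of class $C^1$, and
\begin{equation}\label{E:proj}
P(x)=x-\dist(x,K)\,\nu(x),
\end{equation}
where $\nu$ is a locally Lipschitz unit vector field with $\nu(x+t\nu(x))=\nu(x)$ for $t>-\dist(x,K)$.

\begin{proof}[Proof of Theorem \ref{T:convex}]
Let $d=2$ and let $\gamma$ be a regular curve. At a point $y$ of $\gamma$ with unit tangent $e$ we consider the test curves $c(t)=y+te+h(t)$, $|t|\leq r\leq\delta$, from Definition \ref{D:stable}.

Almost everywhere on $\gamma^{-1}(K)$ we have $(P\circ\gamma)'=\gamma'$, and therefore $\partial_eP(y)=e$. At such a point $f:=P\circ c$ satisfies $|f'|\leq 1+\delta$ and $\fint_{-r}^r\langle f',e\rangle\geq 1-\delta-o(1)$ as $r\to 0$. Expanding the square gives $\fint_{-r}^r|f'-e|^2\leq 5\delta+o(1)$, so $P$ is stably differentiable there.

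Now consider a point outside $K$, and choose coordinates in which it is the origin and $\nu(0)=(0,1)$. Put $g(s):=\nu_1(s,0)/\nu_2(s,0)$ for small $|s|$ and extend $g$ to a bounded Lipschitz function on $\R$. In a small neighborhood $O$ of the origin we have $|x_2|\lip(g)\leq\frac12$, the equation $s+x_2g(s)=x_1$ defines a Lipschitz function $s=s(x)$, and
\[\nu(x)=\nu(s,0)=(1+g(s)^2)^{-1/2}(g(s),1).\]
Countably many such neighborhoods cover the complement of $K$. By (\ref{E:proj}) and Remark \ref{R:calculus} it suffices to consider $g\circ s$ in $O$.

Fix a Borel version of $g'$ bounded by $\lip(g)$. For any Lipschitz curve $c$ in $O$ and $\sigma:=s\circ c$, the chain rule in one variable gives
\begin{equation}\label{E:sigma}
\sigma'=\frac{c_1'-c_2'\,g(\sigma)}{1+c_2\,g'(\sigma)}\ \ \text{ and }\ \ (g\circ\sigma)'=g'(\sigma)\,\sigma'\ \ \text{ a.e.}
\end{equation}
The denominator lies in $[\frac12,\frac32]$. For a test curve at $(y,e)$ the numerator is $\kappa+O(\delta)$, where $\kappa:=e_1-e_2g(s(y))$. If $\kappa=0$, then $(g\circ\sigma)'=O(\delta)$ and (\ref{E:stable}) holds. Suppose $\kappa\neq 0$ and $s(y)$ is a Lebesgue point of $g'$ with value $m$. For small $\delta$ the function $\sigma$ is then monotone and bi-Lipschitz with constants independent of $h$. Hence $\fint_{-r}^r|g'(\sigma)-m|\to 0$ as $r\to 0$, uniformly in $h$, and (\ref{E:sigma}) yields (\ref{E:stable}) with derivative $m\kappa/(1+y_2m)$. Finally, (\ref{E:sigma}) with $c=\gamma$ shows that $s\circ\gamma$ is locally bi-Lipschitz where $\kappa\neq 0$, so the Lebesgue point condition holds at almost all of these parameters. This proves the first statement.

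For the second it suffices to treat $d=3$ and take products with $\R^{d-3}$. Let $z_n:=2^{-n}$ and $r_n:=8^{-n}$, and let $\beta\in C_c^\infty(-1,1)$ be nonnegative and equal to one near $0$. The terms of the series in
\[\phi(x_1,x_2):=\frac{x_1^2+x_2^2}{2}+\eps\sum_{n\geq 1}r_n^2\Big(1-\cos\frac{x_1}{r_n}\Big)\beta\Big(\frac{x_2-z_n}{r_n}\Big)\]
have disjoint supports and uniformly bounded second derivatives. For small $\eps>0$ the function $\phi$ is therefore convex and of class $C^{1,1}$. Let $K$ be its epigraph.

Put $z_\infty:=0$. For $1\leq n\leq\infty$ let
\[\phi_n(s):=\phi(s,z_n)\ \ \text{ and }\ \ \theta_n(s):=s+(1+\phi_n(s))\phi_n'(s).\]
We have $\theta_n(0)=0$ and $\theta_n'\geq 1$, so the inverse $\sigma_n$ of $\theta_n$ is $1$-Lipschitz. The vector $(\phi_n'(s),z_n,-1)$ is an outer normal to $K$ at $(s,z_n,\phi_n(s))$. Adding $1+\phi_n(s)$ times this vector, with $s=\sigma_n(t)$, we reach the point
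\[u_n(t):=\big(t,\ z_n(2+\phi_n(\sigma_n(t))),\ -1\big).\]
Thus the first component of $P\circ u_n$ is $\sigma_n$, and $u_n\to u_\infty$ in $W^{1,\infty}((0,1);\R^3)$. Locally uniformly we have $\theta_n\to\theta_\infty$ and
\[\theta_n'(s)=\theta_\infty'(s)+\eps(1+s^2/2)\cos(s/r_n)+o(1).\]
Substituting $t=\theta_n(s)$ we obtain
\begin{align*}
\int_0^1|\sigma_n'-\sigma_\infty'|\,dt&=\int_0^{\sigma_n(1)}|1-\sigma_\infty'(\theta_n)\theta_n'|\,ds\\
&=\eps\int_0^{\sigma_\infty(1)}\frac{1+s^2/2}{\theta_\infty'(s)}\,\Big|\cos\frac{s}{r_n}\Big|\,ds+o(1),
\end{align*}
which does not tend to zero. By Theorem \ref{T:main}, $P$ is not stable on curves.
\end{proof}

\section{Complexity of the criterion}\label{S:Borel}

A \emph{tree} is a set of finite sequences of positive integers that is closed under taking initial segments, and it is \emph{well-founded} if it has no infinite branch. The well-founded trees form a complete coanalytic subset of the compact space of all trees, see \cite[Sections 27 and 32]{Ke95}. We reduce this set to the set of functions that are stable on curves.

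\begin{proof}[Proof of Theorem \ref{T:Borel}]
Write $W:=W^{1,1}((0,1);\R^d)$ and
\[\mathcal{V}(F,u,v):=\int_0^1|(F\circ u-F\circ v)'|\,dt.\]
This function is lower semicontinuous on $\mathcal{L}\times W\times W$. The set of all $(F,u,(u_n)_n)$ with $u_n\to u$ and $\mathcal{V}(F,u,u_n)\not\to 0$ is therefore Borel. Its projection to $\mathcal{L}$ is analytic, and by Theorem \ref{T:main} the complement of this projection is the set in question.

For completeness we may assume $d=2$, because adding variables on which $F$ does not depend has no effect on the continuity of $T_F$. For a finite sequence $s$ of length $|s|$ let $sn$ be its extension by $n$ and put $\kappa_s:=2^{-|s|-1}$. Starting from $h_\emptyset:=0$ and $w_\emptyset:=1$, define
\[a_{sn}:=4^{-n}w_s,\qquad h_{sn}(t):=h_s(t)+2a_{sn}+\kappa_s\dist(t,a_{sn}\mathbb{Z}),\qquad w_{sn}:=2^{-n}\kappa_sa_{sn}.\]
The functions $h_s$ are piecewise affine and $1$-Lipschitz. The strips $S_s:=\{(t,z):|z-h_s(t)|\leq w_s\}$ satisfy
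\begin{equation}\label{E:strips}
S_{sn}\subset\{(t,z):a_{sn}<z-h_s(t)<3a_{sn}\}.
\end{equation}
So the strips $S_{sn}$, $n\geq 1$, are disjoint, lie in the upper half of $S_s$, and accumulate only at the graph $\Gamma_s$ of $h_s$. Fix a smooth function $\beta$ supported in $[-\frac34,-\frac14]$ with $\beta(-\frac12)=1$. For a tree $\mathcal{T}$ put
\[F_s(t,z):=c\,w_s\sin\Big(\frac{t}{w_s}\Big)\,\beta\Big(\frac{z-h_s(t)}{w_s}\Big)\ \ \text{ and }\ \ F_{\mathcal{T}}:=\sum_{s\in\mathcal{T}}F_s.\]
The function $F_s$ is supported in the lower half of $S_s$, so these supports are pairwise disjoint. For a small absolute constant $c>0$ we therefore have $F_{\mathcal{T}}\in\mathcal{L}$. Only finitely many $w_s$ exceed a given positive number, hence $\mathcal{T}\mapsto F_{\mathcal{T}}$ is continuous.

If $\mathcal{T}$ has an infinite branch $(s_k)_k$, then the curves $u_k(t):=(t,h_{s_k}(t)-w_{s_k}/2)$ converge in $W^{1,\infty}$. The functions $F_{\mathcal{T}}\circ u_k=c\,w_{s_k}\sin(t/w_{s_k})$ do not converge in $W^{1,1}(0,1)$, so $F_{\mathcal{T}}$ is not stable on curves.

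Let $\mathcal{T}$ be well-founded and nonempty. Each $F_s$ is composed of smooth Lipschitz functions and a Lipschitz function of one variable. Hence it acts continuously on $W$ and is stable on curves. For $s\in\mathcal{T}$ let $R_s$ be the sum of the $F_{s'}$ over all proper extensions $s'\in\mathcal{T}$ of $s$. We show by well-founded induction that $R_s$ is stable on curves.

Near any point outside $\Gamma_s$ the function $R_s$ either vanishes or agrees with some $F_{sn}+R_{sn}$, where $sn\in\mathcal{T}$, and the induction hypothesis applies. At almost every parameter at which a regular curve meets $\Gamma_s$, it is tangent to $\Gamma_s$ at an interior point $(t_0,h_s(t_0))$ of an edge. For small $\delta$ the test curves of Definition \ref{D:stable} at such a point are contained in graphs
\[z=h_s(t)+\xi(t),\ \ |t-t_0|\leq r,\ \ \text{ with }\ \xi(t_0)=0\ \text{ and }\ \lip(\xi)\leq\kappa_s/2,\]
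where $r$ is comparable to their length. By (\ref{E:strips}) such a graph meets $S_{sn}$ only if $a_{sn}<r$. In this case $[t_0-r,t_0+r]$ is covered by at most $6r/a_{sn}$ intervals on which $h_{sn}-h_s$ is affine with slope $\pm\kappa_s$. On each of them the graph lies in $S_{sn}$ for a set of parameters of measure at most $4w_{sn}/\kappa_s=4\cdot 2^{-n}a_{sn}$. Since $R_s$ is Lipschitz and vanishes outside these strips, its variation along the graph is at most
\[Cr\sum_{n:\ a_{sn}<r}2^{-n}=o(r).\]
Thus $R_s$ is stably differentiable at this point along $\Gamma_s$, with derivative zero. This completes the induction, and $F_{\mathcal{T}}=F_\emptyset+R_\emptyset$ is stable on curves. The first statement is proved.

If $\mathcal{K}\subset W$ is compact, then $T_F$ is continuous at each point of $\mathcal{K}$ if and only if for every $j$ there is some $k$ such that $\mathcal{V}(F,u,v)\leq 1/j$ whenever $u\in\mathcal{K}$ and $\|v-u\|_W\leq 1/k$. For fixed $j$ and $k$ this is a closed condition on $F$. Hence for $\sigma$-compact $\mathcal{K}$ the functions $F$ with $T_F$ continuous at each point of $\mathcal{K}$ form a Borel subset of $\mathcal{L}$. It contains the non-Borel set of functions that are stable on curves, so the inclusion is strict.
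\end{proof}

\begin{remark}
The set $\bigcup_{\alpha>0}C^{1,\alpha}([0,1];\R^d)$ is $\sigma$-compact in $W$. By Theorems \ref{T:point} and \ref{T:Borel}, the $C^1$-curves in Definition \ref{D:chain} can therefore not be replaced by curves with H\"older continuous derivative if $d\geq 2$.
\end{remark}

\end{document}
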